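\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\vep}{\varepsilon}

\title[Mikhlin multipliers on $W^{1,1}$]{A square Dini criterion for Mikhlin multipliers\\ on the Sobolev space $W^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Mikhlin symbol on $\R^n$ involving finitely many angular functions is a Fourier multiplier on the homogeneous Sobolev space $\dot W^{1,1}(\R^n)$ if and only if its restrictions to lines through the origin are Fourier transforms of measures and its oscillation on the sphere of radius $r$ belongs to $L^2(dr/r)$. An averaged form of the second condition is necessary for every multiplier, smooth or not. As an application, an even singular integral damped by $(\log|\xi|)^{-\gamma}$ is bounded on $W^{1,1}(\R^n)$ precisely when $\gamma>1/2$.
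\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

This article is concerned with the problem of deciding which Calder\'on--Zygmund convolution operators preserve the class of functions with integrable gradient. Let $n\geq2$. For $m\in L^\infty(\R^n)$, let $T_m=m(D)$ be the operator given by $\widehat{T_mu}=m\widehat u$. We call $m$ a multiplier on the homogeneous Sobolev space $\dot W^{1,1}(\R^n)$, and write $m\in\M$, if
$$ \|\nabla T_mu\|_1\leq C\|\nabla u\|_1 $$
for all Schwartz functions $u$. The least such $C$ is denoted by $\|m\|_\M$. By a \emph{Mikhlin symbol} we mean a smooth function on $\R^n\setminus\{0\}$ with $|\partial^\alpha m(\xi)|\leq C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$.

For $1<p<\infty$, every Mikhlin symbol is a multiplier on $L^p$ and hence on the Sobolev spaces built on $L^p$. The case $p=1$ is different. The class $\M$ contains the Fourier transforms of finite measures, and Poornima \cite{P} showed that $W^{1,1}(\R^n)$ has further multipliers. On the other hand, Bonami and Poornima \cite{BP} deduced from Ornstein's non-inequality \cite{O} that the classical singular integrals are not among them.

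\begin{theorem}[Bonami--Poornima]\label{thm-BP}
The only functions in $\M$ which are homogeneous of degree zero are the constants.
\end{theorem}

Kazaniecki and Wojciechowski \cite{KW} strengthened this by proving that every $m\in\M$ is continuous at the origin. More recently, Curc\u a and Wojciechowski \cite{CW} showed that Sobolev multipliers satisfy a weak form of Wiener's theorem at infinity. These necessary conditions are qualitative, and they leave open what should replace Mikhlin's theorem. The simplest test case is
\begin{equation}\label{model}
m_\gamma(\xi)=\Omega(\xi)\,\frac{1-\varphi(\xi)}{(\log(e+|\xi|))^{\gamma}},\qquad\gamma>0,
\end{equation}
where $\Omega$ is smooth, non-constant and homogeneous of degree zero, and $\varphi$ is a cut-off at the origin. This is an $L^1$ multiplier only when $\gamma>1$. To our knowledge, for an even $\Omega$ such as $\xi_1\xi_2/|\xi|^2$, it was not known for any $\gamma\in(0,1]$ whether $m_\gamma\in\M$.

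We say that $m$ is of \emph{finite type} if the functions $\theta\mapsto m(r\theta)$, $r>0$, span a finite dimensional space of functions on $\Sp$. For example, every polynomial in the Riesz transforms whose coefficients are radial Mikhlin multipliers has a symbol of finite type. For such symbols we solve the problem completely. Put
$$ \omega_m(r)=\sup\{|m(\xi)-m(\xi')|:|\xi|=|\xi'|=r\}, $$
and consider the following condition.
\begin{itemize}
\item[(L)] For every $\theta\in\Sp$ there is a finite measure $\sigma_\theta$ on $\R$ such that $m(\lambda\theta)=\widehat{\sigma_\theta}(\lambda)$ for all real $\lambda\neq0$.
\end{itemize}

\begin{theorem}\label{thm-main}
A Mikhlin symbol $m$ of finite type belongs to $\M$ if and only if it satisfies \textup{(L)} and
\begin{equation}\label{dini}
\int_0^\infty\omega_m(r)^2\,\frac{dr}r<\infty.
\end{equation}
\end{theorem}

Neither half of the proof depends on the finite type assumption in an essential way. The necessary condition needs no regularity at all.

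\begin{theorem}\label{thm-nec}
Let $m\in\M$. After modification on a null set, $m$ is continuous away from the origin and satisfies \textup{(L)}. Moreover, for every $\psi\in C_c^\infty(\R^n\setminus\{0\})$ with $\int\psi=0$,
\begin{equation}\label{square}
\sum_{j\in\Z}\Big|\int_{\R^n}m(2^j\xi)\psi(\xi)\,d\xi\Big|^2\leq C_\psi\|m\|_\M^2.
\end{equation}
\end{theorem}

The first assertion is standard, and the point of the theorem is \eqref{square}. When $m$ is homogeneous, all the terms of this series are equal, so \eqref{square} is a quantitative form of Theorem \ref{thm-BP}. For the sufficient condition, we fix $N=n+4$ and write $\|\Omega\|_*=\inf_{c\in\mathbb C}\|\Omega-c\|_{C^N(\Sp)}$.

\begin{theorem}\label{thm-suff}
Let $m$ be a Mikhlin symbol satisfying \textup{(L)}. Assume that
\begin{equation}\label{Lstar}
\sum_{j\in\Z}\ \sup_{\theta\in\Sp}|\sigma_\theta|\big(\{t:2^j\leq|t|\leq2^{j+1}\}\big)<\infty
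\end{equation}
and that $\int_0^\infty\|m(r\,\cdot)\|_*^2\,dr/r<\infty$. Then $m\in\M$.
\end{theorem}

It follows that $2$ is the critical exponent in the whole Mikhlin class.

\begin{corollary}\label{cor-general}
Let $m$ be a Mikhlin symbol. If $m\in\M$, then $\omega_m\in L^p(dr/r)$ for every $p>2$. If \textup{(L)} and \eqref{Lstar} hold and $\omega_m\in L^p(dr/r)$ for some $0<p<2$, then $m\in\M$.
\end{corollary}

We also obtain the answer for \eqref{model}, and the exact rate at which a homogeneous symbol fails to be a multiplier.

\begin{corollary}\label{cor-model}
Let $\Omega$ be smooth, non-constant and homogeneous of degree zero. Put $\gamma_0=1/2$ if $\Omega$ is even, and $\gamma_0=1$ otherwise.
\begin{enumerate}
\item[(a)] The operator $T_{m_\gamma}$ is bounded on $\dot W^{1,1}(\R^n)$, or on $W^{1,1}(\R^n)$, if and only if $\gamma>\gamma_0$. It is bounded on $L^1(\R^n)$ if and only if $\gamma>1$.
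\item[(b)] For integers $J\geq2$, the norm of $\Omega(\xi)(\varphi(2^{-J}\xi)-\varphi(\xi))$ in $\M$ is comparable to $J^{\gamma_0}$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm-suff} rests on the fact that an integrable gradient is nearly one-dimensional at most scales, with errors whose $L^1$ norms are square summable. This is in the spirit of Dorronsoro's theorem \cite{D} and of the inequality of Naor and Young \cite{NY}. We measure the errors by the increments of the $L^1$ norm along a semigroup, a device taken from Ayoush, Stolyarov and Wojciechowski \cite{ASW} and Stolyarov \cite{S}. On a one-dimensional function an even singular integral acts as a constant. This extra cancellation of even kernels was exploited for characteristic functions of domains in \cite{MOV,CT}. Here it lets us replace each dyadic piece of the operator by an increment of a nonlinear function of the gradient, and these increments telescope. Theorem \ref{thm-nec} is proved by testing on random lacunary graphs, which take the place of the Riesz products of \cite{KW}.

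\medskip\noindent\textbf{Organisation of the paper:} Section \ref{sec-prelim} contains the flatness estimate and some facts on restrictions to lines. Theorem \ref{thm-suff} is proved in Section \ref{sec-suff}. In Section \ref{sec-nec} we prove Theorem \ref{thm-nec}, and then deduce Theorem \ref{thm-main} and the corollaries in subsection \ref{subsec-final}.

\medskip\noindent\textbf{Notations:} We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $\Sw$ is the Schwartz class. Functions on $\Sp$ are identified with their homogeneous extensions of degree zero. For a unit vector $\nu$, the orthogonal projection onto $\nu^\perp$ is $\pi_\nu$. We fix a radial $\varphi\in C_c^\infty(\R^n)$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. We also fix an even $\eta\in C_c^\infty(\R)$ with $0\leq\eta\leq1$, which equals $1$ for $|t|\leq1/2$ and $0$ for $|t|\geq1$. The relation $A\lesssim B$ means $A\leq CB$, with $C$ independent of the function being estimated and of the scale.

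\section{Preliminaries and basic results}\label{sec-prelim}

\subsection{A class of symbols}
For a scalar or matrix valued smooth function $q$ on $\R^n\setminus\{0\}$, set
$$ [q]_M=\max_{|\alpha|\leq M}\ \sup_{\xi\neq0}\ |\xi|^{|\alpha|-1}(1+|\xi|)^M|\partial^\alpha q(\xi)|. $$

\begin{lemma}\label{lem-kernel}
The kernel of $q(D)$ is bounded by $C[q]_{n+2}(1+|x|)^{-n-1}$.
\end{lemma}

\begin{proof}
Split $q$ into smooth dyadic pieces. By integration by parts, the kernel of the piece with $|\xi|\sim2^i$ is at most a constant times
$$ [q]_{n+2}\,2^{i(n+1)}(1+2^i)^{-n-2}(1+2^i|x|)^{-n-2}. $$
Summing over $i\in\Z$ gives the result.
\end{proof}

\begin{lemma}\label{lem-division}
Suppose that the scalar symbol $q$ vanishes on $\R\nu\setminus\{0\}$. Then $q(\xi)\xi=A(\xi)\pi_\nu\xi$ for a matrix symbol $A$ with $[A]_{n+3}\lesssim[q]_N$.
\end{lemma}

\begin{proof}
After a rotation, $\nu=e_1$. Write $\xi=(\xi_1,\xi')$. Let $\chi$ be smooth and homogeneous of degree zero, equal to $1$ for $|\xi'|\leq|\xi_1|$ and to $0$ for $|\xi'|\geq2|\xi_1|$. Then $q=\sum_{k\geq2}\xi_kq_k$, where
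$$ q_k(\xi)=\chi(\xi)\int_0^1\partial_kq(\xi_1,s\xi')\,ds+(1-\chi(\xi))\frac{\xi_k}{|\xi'|^2}\,q(\xi). $$
On the support of $\chi$, the length of $(\xi_1,s\xi')$ is comparable to $|\xi|$. Hence the matrix with entries $\xi_lq_k(\xi)$ has the required bound.
\end{proof}

\subsection{Poisson integrals of gradients}\label{subsec-poisson}
Let $P_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel, and let $p_j(\xi)=e^{-2^{-j}|\xi|}$ be the Fourier transform of $P_{2^{-j}}$. We will use repeatedly that $P_s(x)$ and $P_t(x')$ are comparable when $s$ is comparable to $t$ and $|x-x'|\lesssim t$.

Fix a real valued $u\in\Sw(\R^n)$, and put
$$ V=\|\nabla u\|_1,\qquad F_j=P_{2^{-j}}*\nabla u,\qquad\delta_j=\|F_{j+1}\|_1-\|F_j\|_1. $$
By the semigroup property, $\delta_j\geq0$ and $\sum_j\delta_j\leq V$. The quantity
$$ \Lambda_j(x,\nu)=\sum_{i\geq2}2^{-i}\big(P_{2^{-j}}*|\pi_\nu F_{j+i}|\big)(x) $$
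measures how far $\nabla u$ is from being parallel to $\nu$ near $x$, at scale $2^{-j}$.

\begin{proposition}\label{prop-flat}
For each $j$ there is a unit vector field $\nu_j$, constant on dyadic cubes of side $2^{-j}$, such that the numbers $b_j=\int\Lambda_j(x,\nu_j(x))\,dx$ satisfy
$$ \Big(\sum_{j\in\Z}b_j^2\Big)^{1/2}\lesssim V. $$
\end{proposition}

\begin{proof}
Fix $j$. Let $e(x)=F_j(x)/|F_j(x)|$, with $e(x)=e_1$ where $F_j$ vanishes. For $i\geq2$ put $s=2^{-j}-2^{-j-i}$ and $G=P_s*|F_{j+i}|$, and note that $F_j=P_s*F_{j+i}$. For $v\in\R^n$ and a unit vector $e$ we have $|\pi_ev|^2\leq2|v|(|v|-v\cdot e)$. The Cauchy--Schwarz inequality therefore gives
$$ \big(P_s*|\pi_{e(x)}F_{j+i}|\big)(x)\leq\big(2G(x)(G(x)-|F_j(x)|)\big)^{1/2}. $$
We integrate in $x$, apply the same inequality again, and sum over $i$. This yields
$$ \int\Lambda_j(x,e(x))\,dx\lesssim V^{1/2}\sum_{i\geq2}2^{-i}(\delta_j+\dots+\delta_{j+i-1})^{1/2}. $$
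By Minkowski's inequality, the $\ell^2$ norm in $j$ of the right hand side is at most $V\sum_i2^{-i}\sqrt i$.

On a dyadic cube of side $2^{-j}$ with centre $c$, let $\nu_j$ be a minimiser of $\Lambda_j(c,\cdot)$. For $x$ in this cube,
$$ \Lambda_j(x,\nu_j)\lesssim\Lambda_j(c,\nu_j)\leq\Lambda_j(c,e(x))\lesssim\Lambda_j(x,e(x)), $$
and the proposition follows.
\end{proof}

\begin{lemma}\label{lem-pointwise}
For all $j$, $x$ and $\nu$ we have $|\pi_\nu F_j(x)|+|\pi_\nu F_{j+1}(x)|\lesssim\Lambda_j(x,\nu)$. If $q$ vanishes on $\R\nu\setminus\{0\}$, then also
$$ |q(2^{-j}D)\nabla u(x)|\lesssim[q]_N\,\Lambda_j(x,\nu). $$
\end{lemma}

\begin{proof}
By scaling we may take $j=0$. The first claim follows from $F_0=P_{3/4}*F_2$ and $F_1=P_{1/4}*F_2$.

For the second, Lemma \ref{lem-division} gives $q(D)\nabla u=A(D)\pi_\nu\nabla u$. Write $A=\sum_{i\geq2}A_i$, where $A_2=A\varphi(\cdot/4)$ and $A_i=A(\varphi(2^{-i}\cdot)-\varphi(2^{1-i}\cdot))$ for $i\geq3$. Then $A_i(D)\pi_\nu\nabla u=(A_i/p_i)(D)\pi_\nu F_i$. Since $2^{-i}|\xi|\leq2$ on the support of $A_i$, we have $[A_i/p_i]_{n+2}\lesssim2^{-i}[A]_{n+3}$. By Lemma \ref{lem-kernel}, the kernel of $(A_i/p_i)(D)$ is bounded by $C2^{-i}[q]_NP_1$, which proves the claim.
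\end{proof}

\subsection{Restrictions to lines}
The next lemma is a standard restriction argument.

\begin{lemma}\label{lem-lines}
Every $m\in\M$ has a representative which is continuous on $\R^n\setminus\{0\}$ and satisfies \textup{(L)} with $\|\sigma_\theta\|\lesssim\|m\|_\M$. In particular, $\|m\|_\infty\lesssim\|m\|_\M$.
\end{lemma}

\begin{proof}
If $u$ is a Gaussian, then $\xi m(\xi)\widehat u(\xi)$ is the Fourier transform of an integrable function. This gives the continuity.

To prove (L) we may assume $\theta=e_1$. Take $u(x_1,y)=U(x_1)\vep^{n-1}w(\vep y)$, where $U$ and $w$ are Schwartz, $w\geq0$ and $\int w=1$. The function $\int\partial_1T_mu(x_1,y)\,dy$ has Fourier transform $m(\lambda e_1)\widehat{U'}(\lambda)$. Letting $\vep\to0$, we see that its $L^1$ norm is at most $\|m\|_\M\|U'\|_1$. Now define $U_R\in\Sw(\R)$ by
\begin{equation}\label{UR}
\widehat{U_R'}(\lambda)=\eta(\lambda/R)-\eta(R\lambda),
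\end{equation}
so that $\|U_R'\|_1\lesssim1$. Taking $U=U_R$ and passing to a weak$^*$ limit as $R\to\infty$, we obtain $\sigma_\theta$.
\end{proof}

Suppose now that $m$ is bounded, continuous away from the origin, and satisfies (L). We define even continuous functions on $\Sp$ by
\begin{equation}\label{Omega}
\Omega_j(\theta)=\int_\R\eta(2^jt)\,d\sigma_\theta(t)=\frac1{2\pi}\int_\R m(2^j\lambda\theta)\widehat\eta(\lambda)\,d\lambda.
\end{equation}

\begin{lemma}\label{lem-compare}
Let $v\in\R^n$ with $|v|\geq1$, and let $\theta=v/|v|$. Uniformly for $h$ in a bounded subset of $\Sw(\R)$,
$$ \sum_{j\in\Z}\Big|\int_\R m(2^j\lambda v)h(\lambda)\,d\lambda-\Omega_j(\theta)\int_\R h\Big|\lesssim|v|\,\|\sigma_\theta\|. $$
\end{lemma}

\begin{proof}
The $j$th difference equals $\int\big(\widehat h(2^j|v|t)-\widehat h(0)\eta(2^jt)\big)d\sigma_\theta(t)$. The function $f=\widehat h-\widehat h(0)\eta$ is Schwartz and vanishes at $0$, so $\sup_t\sum_j|f(2^jt)|\lesssim1$. Also, $\eta(2^j|v|t)\neq\eta(2^jt)$ for at most $C(1+\log|v|)$ values of $j$.
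\end{proof}

For Mikhlin symbols we need a more precise description. Away from $t=0$, the measure $\sigma_\theta$ then has a density $K(t,\theta)$ which is smooth in both variables and satisfies
$$ |\partial_t^a\nabla_\theta^bK(t,\theta)|\leq C_{a,b}|t|^{-1-a},\qquad K(-t,-\theta)=K(t,\theta). $$
This is the usual kernel estimate, applied to the one-dimensional Mikhlin symbols $\lambda\mapsto\nabla_\theta^b[m(\lambda\theta)]$. Put
$$ K_j(t,\theta)=2^{-j}K(2^{-j}t,\theta)\big(\eta(t/2)-\eta(t)\big),\qquad\vep_j=\sup_\theta\int_\R|K_j(t,\theta)|\,dt, $$
and let $\widehat K_j$ be the Fourier transform in $t$. Note that
\begin{equation}\label{mean}
\widehat K_j(0,\theta)=\Omega_{j-1}(\theta)-\Omega_j(\theta).
\end{equation}

\begin{lemma}\label{lem-decomp}
Let $m$ be a Mikhlin symbol satisfying \textup{(L)} and \eqref{Lstar}. Then $\sum_j\vep_j<\infty$ and $\|K_j\|_{C^{2N}(\R\times\Sp)}\lesssim\vep_j^{1/2}$. The limit $\Omega_\infty=\lim_{j\to\infty}\Omega_j$ exists, and
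\begin{equation}\label{decomp}
m(\lambda\theta)=\Omega_\infty(\theta)+\sum_{j\in\Z}\widehat K_j(2^{-j}\lambda,\theta).
\end{equation}
Moreover, the numbers $d_j=\sup_{1\leq|\xi|\leq2}|m(2^j\xi)-\Omega_j(\xi)|$ are square summable.
\end{lemma}

\begin{proof}
The summability of $\vep_j$ follows from \eqref{Lstar}. The functions $K_j$ are supported in $[-2,2]\times\Sp$ and are bounded in every $C^M$. The bound $\vep_j^{1/2}$ is thus a consequence of the interpolation inequality $\|f\|_{C^M}\lesssim\|f\|_1^{1/2}\|f\|_{C^{2M+n}}^{1/2}$.

We have $\Omega_\infty(\theta)=\sigma_\theta(\{0\})$, and $\sum_j(\eta(2^{j-1}t)-\eta(2^jt))=1$ for $t\neq0$. This gives \eqref{decomp}. Combining it with \eqref{mean}, we get
$$ m(2^j\lambda\theta)-\Omega_j(\theta)=\sum_{i\leq j}\widehat K_i(2^{j-i}\lambda,\theta)+\sum_{i>j}\big(\widehat K_i(2^{j-i}\lambda,\theta)-\widehat K_i(0,\theta)\big). $$
Hence $d_j\lesssim\sum_i2^{-|i-j|}\vep_i^{1/2}$, and this sequence is in $\ell^2$.
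\end{proof}

\section{Sufficient conditions for Sobolev multipliers}\label{sec-suff}

We now prove Theorem \ref{thm-suff}. It is enough to estimate $T_m\nabla u$ for real $u$, and we keep the notation of subsection \ref{subsec-poisson}. The symbol will be split into a part which is homogeneous at each scale and a part which is small on every line. We treat the two in turn.

Let $\Omega$ be smooth, even and homogeneous of degree zero, and let $[g]_N<\infty$. Because $\Omega$ is even, $(\Omega-\Omega(\nu))g$ vanishes on the whole of $\R\nu\setminus\{0\}$. Lemma \ref{lem-pointwise} therefore gives
\begin{equation}\label{freeze}
\big|(\Omega g)(2^{-j}D)\nabla u(x)-\Omega(\nu)\,g(2^{-j}D)\nabla u(x)\big|\lesssim[g]_N\|\Omega\|_*\Lambda_j(x,\nu).
\end{equation}

\begin{proposition}\label{prop-homogeneous}
Let $\Omega_j$, $J_0\leq j\leq J_1$, be any smooth even functions on $\Sp$. Then
$$ \Big\|\sum_j\Omega_j(p_{j+1}-p_j)\Big\|_\M\lesssim\sup_j\|\Omega_j\|_\infty+\sum_{j>J_0}\|\Omega_{j-1}-\Omega_j\|_\infty+\Big(\sum_j\|\Omega_j\|_*^2\Big)^{1/2}. $$
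\end{proposition}

\begin{proof}
For $v\in\R^n$ put $\Phi_j(v)=\Omega_j(v)v$, with $\Phi_j(0)=0$. The distance from $v/|v|$ to $\{\nu,-\nu\}$ is at most $C|\pi_\nu v|/|v|$, so
$$ |\Phi_j(v)-\Omega_j(\nu)v|\lesssim\|\Omega_j\|_*|\pi_\nu v|. $$
We use this for $v=F_j(x)$ and $v=F_{j+1}(x)$, together with the first part of Lemma \ref{lem-pointwise}. We also use \eqref{freeze} with $g=p_1-p_0$. Taking $\nu=\nu_j(x)$ and integrating, we obtain
$$ \big\|\Omega_j(D)(F_{j+1}-F_j)-\big(\Phi_j(F_{j+1})-\Phi_j(F_j)\big)\big\|_1\lesssim\|\Omega_j\|_*\,b_j. $$
By Proposition \ref{prop-flat}, these errors add up to at most $CV(\sum_j\|\Omega_j\|_*^2)^{1/2}$. What remains is
$$ \sum_j\big(\Phi_j(F_{j+1})-\Phi_j(F_j)\big)=\Phi_{J_1}(F_{J_1+1})-\Phi_{J_0}(F_{J_0})+\sum_{j>J_0}(\Phi_{j-1}-\Phi_j)(F_j). $$
Since $\|F_j\|_1\leq V$, its $L^1$ norm is at most $V\big(2\sup_j\|\Omega_j\|_\infty+\sum_{j>J_0}\|\Omega_{j-1}-\Omega_j\|_\infty\big)$.
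\end{proof}

\begin{lemma}\label{lem-small}
Let $\kappa$ be smooth on $\R\times\Sp$ and supported in $[-2,2]\times\Sp$. Assume that $\kappa(-t,-\theta)=\kappa(t,\theta)$ and $\int\kappa(t,\theta)\,dt=0$. Define a symbol $q$ by $q(\lambda\theta)=\widehat\kappa(\lambda,\theta)$. Then
$$ \|q(2^{-j}D)\nabla u\|_1\lesssim V\sup_\theta\|\kappa(\cdot,\theta)\|_1+b_j\|\kappa\|_{C^{2N}}. $$
\end{lemma}

\begin{proof}
We may take $j=0$. Fix a radial $w\in C_c^\infty(\R^{n-1})$ of integral one, supported in the unit ball. For a unit vector $\nu$, let
$$ k^\nu(x)=\kappa(x\cdot\nu,\nu)\,w(\pi_\nu x),\qquad q^\nu=\widehat{k^\nu}. $$
Then $q^\nu=q$ on $\R\nu\setminus\{0\}$. Integration by parts in $t$, together with $\widehat\kappa(0,\theta)=0$, shows that $[q]_N+[q^\nu]_N\lesssim\|\kappa\|_{C^{2N}}$. By Lemma \ref{lem-pointwise},
$$ |q(D)\nabla u(x)|\leq|k^\nu*\nabla u(x)|+C\|\kappa\|_{C^{2N}}\Lambda_0(x,\nu). $$
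Integrate this over a unit dyadic cube $Q$, with $\nu$ equal to the value of $\nu_0$ on $Q$. The kernel $k^\nu$ is supported in the ball of radius $3$. So the first term contributes at most $\|k^\nu\|_1$ times the integral of $|\nabla u|$ over the $3$-neighbourhood of $Q$. Summation over $Q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-suff}]
Let $\Omega_j$ be given by \eqref{Omega}. By the Cauchy--Schwarz inequality,
$$ \sum_j\|\Omega_j\|_*^2\lesssim\int_0^\infty\|m(r\,\cdot)\|_*^2\sum_j2^{-j}r\,|\widehat\eta(2^{-j}r)|\,\frac{dr}r\lesssim\int_0^\infty\|m(r\,\cdot)\|_*^2\,\frac{dr}r<\infty. $$
Write $\Theta_j=\Omega_{j-1}-\Omega_j$. By \eqref{mean} and Lemma \ref{lem-decomp}, $\|\Theta_j\|_\infty\leq\vep_j$ and $\|\Theta_j\|_{C^{2N}}\lesssim\vep_j^{1/2}$.

Let $\varrho=\eta/\int\eta$ and $g(\xi)=\widehat\varrho(|\xi|)-e^{-|\xi|}$, so that $[g]_N<\infty$. The function $\kappa_j(t,\theta)=K_j(t,\theta)-\Theta_j(\theta)\varrho(t)$ satisfies the hypotheses of Lemma \ref{lem-small}. Let $q_j$ be the corresponding symbol. For $\xi=\lambda\theta$ we have
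$$ \widehat K_j(2^{-j}\lambda,\theta)=q_j(2^{-j}\xi)+(\Theta_jg)(2^{-j}\xi)+\Theta_j(\xi)p_j(\xi). $$
We insert this in \eqref{decomp} and sum the last terms by parts. Since $p_j(\xi)$ tends to $1$ as $j\to\infty$ and to $0$ as $j\to-\infty$, the result is
$$ m(\xi)=\sum_j\Omega_j(\xi)\big(p_{j+1}(\xi)-p_j(\xi)\big)+\sum_j(q_j+\Theta_jg)(2^{-j}\xi),\qquad\xi\neq0. $$

The partial sums of the first series are bounded in $\M$ by Proposition \ref{prop-homogeneous}. For the second series we apply Lemma \ref{lem-small} to $q_j$, and \eqref{freeze} with Lemma \ref{lem-kernel} to $\Theta_jg$. This gives
$$ \|(q_j+\Theta_jg)(2^{-j}D)\nabla u\|_1\lesssim\vep_jV+\vep_j^{1/2}b_j. $$
By Proposition \ref{prop-flat}, the sum over $j$ is at most $CV$.

Finally, the partial sums of both series are uniformly bounded functions of $\xi$. The corresponding operators applied to $\nabla u$ therefore converge pointwise, and Fatou's lemma shows that $m\in\M$.
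\end{proof}

\section{Necessary conditions for Sobolev multipliers}\label{sec-nec}

In the first two subsections $m$ is an arbitrary element of $\M$, chosen as in Lemma \ref{lem-lines}. The implicit constants there do not depend on $m$.

\subsection{Testing on random graphs}
Let $\mathcal B$ be the Banach algebra of functions $f(z)=\int e^{iz\cdot v}\,d\mu(v)$ on $\R^{n-1}$, normed by the total variation of $\mu$. Let $\mathcal A$ be the closed ideal corresponding to absolutely continuous $\mu$. For a bounded Borel function $a$, put $\langle a,f\rangle=\int a\,d\mu$. If $f_1,f_2\in\Sw(\R^{n-1})$ and $C(z)=\int f_1(y+z)f_2(y)\,dy$, then Plancherel's theorem gives
\begin{equation}\label{correlation}
\int(a(D)f_1)f_2\,dy=\langle a,C\rangle=\langle a(2^j\cdot),C(2^{-j}\cdot)\rangle,\qquad\|C\|_{\mathcal A}\leq\|f_1\|_2\|f_2\|_2.
\end{equation}

\begin{proposition}\label{prop-random}
Let $\tau\in\R^{n-1}$, $\chi\in\Sw(\R^{n-1})$, and $h\in C_c^\infty(\R\setminus\{0\})$ with $\int h=0$. Put
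$$ a_j=\iint\lambda h(\lambda)\chi(\zeta)\Big[m\big(2^j(\lambda,\lambda\zeta+\tau)\big)-m\big(2^j(\lambda,\lambda\zeta)\big)\Big]d\zeta\,d\lambda. $$
Then $\sum_j|a_j|^2\leq C_{\tau,\chi,h}\|m\|_\M^2$.
\end{proposition}

\begin{proof}
Let $s_j\geq0$ with $\sum s_j^2\leq1$, and let $|c_j|=1$. Here and below the indices run over an arbitrary finite subset of $\Z$. By duality it suffices to show that
\begin{equation}\label{goal}
\Big|\sum_jc_js_ja_j\Big|\lesssim\|m\|_\M.
\end{equation}
Put $\tilde s_j=\sum_i2^{-|i-j|}s_i$. Then $s_j\leq\tilde s_j\leq3$ and $\sum_js_j\tilde s_j\leq3$.

\smallskip
\emph{The graph.} Let $\vartheta_j$ be uniformly distributed on $[0,2\pi)$, and let $Z\in\R^{n-1}$ have density $\rho(\zeta)=c(1+|\zeta|^2)^{-n}$. We take all these variables independent. For $y\in\R^{n-1}$ put $\phi_j(y)=2^j\tau\cdot y+\vartheta_j$ and
$$ H(y)=Z\cdot y+\sum_is_i2^{-i}\sin\phi_i(y),\qquad Z_j(y)=Z+\tau\sum_{i<j}s_i\cos\phi_i(y). $$
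Thus $Z_j$ is the slope of $H$ at scale $2^{-j}$. By independence, $\E|\nabla H(y)|\leq\E|Z|+|\tau|$.

The density of $Z_j(y)$ is $\rho_j(\zeta)=\E\rho(\zeta-S_j)$, where $S_j=\tau\sum_{i<j}s_i\cos\vartheta_i$. The derivatives of $\rho_j$ of each order are bounded uniformly in $j$. Since $\E|S_j|^2\leq|\tau|^2$, Chebyshev's inequality gives $\rho_j\gtrsim\rho$. Hence the functions $\chi_j=\chi/\rho_j$ lie in a fixed bounded subset of $\Sw$.

\smallskip
\emph{The test functions.} Let $U=U_R$ be as in \eqref{UR}, with $R$ so large that $\widehat{U'}=1$ on the support of each $h(2^{-j}\cdot)$. Fix a real $w\in C_c^\infty(\R^{n-1})$ with $\int w^2=1$. For $\vep>0$ define the Schwartz functions
\begin{align*}
u(x_1,y)&=w(\vep y)\,U(x_1+H(y)),\\
G(x_1,y)&=w(\vep y)\sum_jc_j\,\widehat h\big(2^j(x_1+H(y))\big)\,e^{-i\phi_j(y)}\chi_j(Z_j(y)).
\end{align*}
As $\widehat h(0)=0$, we have $\sup_t\sum_j|\widehat h(2^jt)|\lesssim1$, and so $\|G\|_\infty\lesssim1$. We also have $\vep^{n-1}\E\|\nabla u\|_1\lesssim1+\vep\|U\|_1$. Therefore $I_\vep=\int(T_m\partial_1u)\,G\,dx$ satisfies
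\begin{equation}\label{upper}
\limsup_{\vep\to0}\ \vep^{n-1}|\E I_\vep|\lesssim\|m\|_\M.
\end{equation}

To compute $I_\vep$, we take the Fourier transform in $x_1$ and use \eqref{correlation}. This gives
$$ I_\vep=\sum_jc_j\int h(\lambda)\,\big\langle m(2^j\lambda,2^j\cdot),C_{j,\lambda}\big\rangle\,d\lambda, $$
where
$$ C_{j,\lambda}(z)=\int e^{i\lambda2^j(H(y+2^{-j}z)-H(y))}e^{-i\phi_j(y)}\chi_j(Z_j(y))\,w(\vep y+\vep2^{-j}z)\,w(\vep y)\,dy. $$
The norm bound in \eqref{correlation} allows us to take expectations inside the pairing. The joint law of $Z$ and the phases $\phi_i(y)$, taken modulo $2\pi$, does not depend on $y$. Hence
$$ \vep^{n-1}\E C_{j,\lambda}(z)=W(\vep2^{-j}z)B_{j,\lambda}(z), $$
where $W(z)=\int w(y+z)w(y)\,dy$ and
$$ B_{j,\lambda}(z)=\E\Big[e^{i\lambda2^j(H(2^{-j}z)-H(0))}e^{-i\vartheta_j}\chi_j(Z_j(0))\Big]. $$

\smallskip
\emph{The expectation.} By independence, $B_{j,\lambda}=B^-B^0B^+$. The factor $B^-$ involves $Z$ and the phases with $i<j$, the factor $B^0$ involves $\vartheta_j$, and $B^+$ involves the phases with $i>j$. The following estimates are uniform for $\lambda$ in the support of $h$.

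First,
$$ B^+(z)=\E\exp\Big(i\lambda\sum_{i>j}s_i2^{j-i}\big(\sin(\vartheta_i+2^{i-j}\tau\cdot z)-\sin\vartheta_i\big)\Big). $$
The exponent has norm at most $2|\lambda|\tilde s_j$ in $\mathcal B$, so $\|B^+-1\|_{\mathcal B}\lesssim\tilde s_j$.

Next, expanding the exponential in $\mathcal B$, we find
$$ B^0(z)=\E\Big[e^{-i\vartheta_j}e^{i\lambda s_j(\sin(\vartheta_j+\tau\cdot z)-\sin\vartheta_j)}\Big]=\frac{\lambda s_j}2\big(e^{i\tau\cdot z}-1\big)+O_{\mathcal B}(s_j^2). $$

Finally, $B^-(z)=\E\big[\chi_j(Z_j(0))e^{i\lambda Z_j(0)\cdot z}e^{i\lambda R_j(z)}\big]$, where
$$ R_j(z)=\sum_{i<j}s_i2^{j-i}\big(\sin(\vartheta_i+2^{i-j}\tau\cdot z)-\sin\vartheta_i-2^{i-j}(\tau\cdot z)\cos\vartheta_i\big). $$
Taylor's formula gives $|\partial^\alpha R_j(z)|\leq C_\alpha\tilde s_j(1+|z|)^2$ for every $\alpha$. If we drop the factor $e^{i\lambda R_j}$, the expectation becomes $\int\chi(\zeta)e^{i\lambda\zeta\cdot z}\,d\zeta$, by the definition of $\chi_j$. Integrating first in $Z$, we see that the error is the expectation of
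$$ \big(e^{i\lambda R_j(z)}-1\big)\int\chi_j(\zeta)\rho(\zeta-S_j)e^{i\lambda\zeta\cdot z}\,d\zeta. $$
The integral, as a function of $z$, stays in a fixed bounded subset of $\Sw$. So the product is $O(\tilde s_j)$ in every Schwartz seminorm, and hence in $\mathcal A$.

Multiplying the three factors, we conclude that
$$ B_{j,\lambda}(z)=\frac{\lambda s_j}2\big(e^{i\tau\cdot z}-1\big)\int\chi(\zeta)e^{i\lambda\zeta\cdot z}\,d\zeta+O_{\mathcal A}(s_j\tilde s_j). $$
Since $W(0)=1$, the functions $W(\vep\,\cdot)$ form a bounded approximate identity in $\mathcal A$. It follows that
$$ \lim_{\vep\to0}\vep^{n-1}\E I_\vep=\frac12\sum_jc_js_ja_j+O\Big(\|m\|_\infty\sum_js_j\tilde s_j\Big). $$
Together with \eqref{upper} and Lemma \ref{lem-lines}, this proves \eqref{goal}.
\end{proof}

\subsection{From graphs to the sphere}
Let $\mathcal E$ be the space of smooth even functions on $\Sp$. With $\Omega_j$ as in \eqref{Omega}, let $\mathcal G$ be the subspace of those $Y\in\mathcal E$ for which
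$$ \sum_{j\in\Z}\Big|\int_{\Sp}\Omega_jY\,d\theta\Big|^2\leq C_Y\|m\|_\M^2\qquad\text{for all }m\in\M. $$

\begin{lemma}\label{lem-chart}
Let $Y\in\mathcal E$ be supported in $\{\theta_k\neq0\}$. If $\int Y\,\theta_l/\theta_k\,d\theta=0$ for $l=1,\dots,n$, then $Y\in\mathcal G$.
\end{lemma}

\begin{proof}
We may take $k=1$. In Proposition \ref{prop-random}, choose an odd $h\not\equiv0$ with $\lambda h(\lambda)\geq0$. After a translation in $\zeta$,
$$ a_j=\iint m\big(2^j\lambda(1,\zeta)\big)h_\zeta(\lambda)\,d\lambda\,d\zeta,\qquad h_\zeta(\lambda)=\lambda h(\lambda)\big(\chi(\zeta-\tau/\lambda)-\chi(\zeta)\big). $$
The Schwartz seminorms of $h_\zeta$ decay rapidly in $\zeta$. By Lemma \ref{lem-compare} and Proposition \ref{prop-random}, the inequality
\begin{equation}\label{chart}
\sum_j\Big|\int\Omega_j(1,\zeta)f(\zeta)\,d\zeta\Big|^2\leq C_f\|m\|_\M^2
\end{equation}
therefore holds for $f(\zeta)=\int h_\zeta(\lambda)\,d\lambda$.

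For this $f$ we have $\widehat f(z)=-\beta(\tau\cdot z)\widehat\chi(z)$, where
$$ \beta(t)=\int\lambda h(\lambda)\big(1-\cos(t/\lambda)\big)\,d\lambda. $$
The function $\beta$ has bounded derivatives, is positive for $t\neq0$, has a zero of order exactly two at $0$, and tends to a positive limit at infinity. So $t^2/\beta(t)$ is smooth, and each of its derivatives grows at most polynomially. By choosing $\chi$ suitably, we get \eqref{chart} for $f=(\tau\cdot\nabla)^2f_0$ with any $f_0\in\Sw$, and then by polarisation for $f=\partial_a\partial_bf_0$. Taylor's formula applied to $\widehat f$ shows that every Schwartz function with vanishing moments of orders zero and one is a finite sum of such derivatives.

It remains to note that
$$ \int_{\Sp}\Omega_jY\,d\theta=2\int_{\R^{n-1}}\Omega_j(1,\zeta)\,Y(1,\zeta)(1+|\zeta|^2)^{-n/2}\,d\zeta. $$
By hypothesis, $Y(1,\zeta)(1+|\zeta|^2)^{-n/2}$ is compactly supported and its moments of orders zero and one vanish.
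\end{proof}

\begin{lemma}\label{lem-sphere}
Every $Y\in\mathcal E$ with $\int Y\,d\theta=0$ belongs to $\mathcal G$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_n\in\mathcal E$ be a partition of unity with $w_k$ supported in $\{\theta_k\neq0\}$. By Lemma \ref{lem-chart}, $\mathcal G$ contains the common kernel of the $n^2$ functionals $Y\mapsto\int w_kY\,\theta_l/\theta_k\,d\theta$.

Let $\ell$ be any linear functional on $\mathcal E$ which vanishes on $\mathcal G$. Then $\ell$ is a linear combination of these $n^2$ functionals, so $\ell(Y)=\int XY\,d\theta$ for some $X\in\mathcal E$. Applying Lemma \ref{lem-chart} once more, we see that on $\{\theta_1\neq0\}$ the function $X$ is a linear combination of the functions $\theta_l/\theta_1$. Since $X$ is bounded, it is constant. Thus every functional which annihilates $\mathcal G$ also annihilates the functions of mean zero, and the lemma follows.
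\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nec}]
The first assertion is Lemma \ref{lem-lines}. In polar coordinates,
$$ \int m(2^j\xi)\psi(\xi)\,d\xi=\frac12\int_{\Sp}\int_\R m(2^j\lambda\theta)\psi(\lambda\theta)|\lambda|^{n-1}\,d\lambda\,d\theta. $$
Put $Y(\theta)=\frac12\int_\R\psi(\lambda\theta)|\lambda|^{n-1}d\lambda$. By Lemma \ref{lem-compare}, the sequence above differs from $\int\Omega_jY\,d\theta$ by a sequence of $\ell^1$ norm at most $C_\psi\|m\|_\M$. The function $Y$ is smooth and even, and has mean zero. So \eqref{square} follows from Lemma \ref{lem-sphere}.
\end{proof}

\subsection{The characterisation and its consequences}\label{subsec-final}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-nec}, we may assume (L) in proving either implication. Let $\mathcal F$ be the finite dimensional space spanned by the functions $\theta\mapsto m(\lambda\theta)$, $\lambda\in\R\setminus\{0\}$. There are finitely many points $\theta^{(i)}$ and functions $X_i\in\mathcal F$ such that $f=\sum_if(\theta^{(i)})X_i$ for every $f\in\mathcal F$. Then $\sigma_\theta=\sum_iX_i(\theta)\sigma_{\theta^{(i)}}$, and so \eqref{Lstar} holds. On $\mathcal F$ the oscillation and $\|\cdot\|_*$ are seminorms with the same kernel, hence equivalent. Therefore \eqref{dini} implies $m\in\M$, by Theorem \ref{thm-suff}.

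Conversely, let $m\in\M$, and let $Y$ be a smooth function on $\Sp$ of mean zero. Apply \eqref{square} to $\psi(\xi)=h(|\xi|)Y(\xi)$, where $h\in C_c^\infty(1,2)$ and $\int h(r)r^{n-1}dr=1$. The sequence $d_j$ of Lemma \ref{lem-decomp} is square summable, so $\int\Omega_jY\,d\theta$ is square summable as well. Now $\Omega_j\in\mathcal F$ by \eqref{Omega}, and on $\mathcal F$ the oscillation is controlled by finitely many such functionals. Thus $\sum_j(\operatorname{osc}\Omega_j)^2<\infty$. Since $\omega_m(r)\leq\operatorname{osc}\Omega_j+2d_j$ for $2^j\leq r\leq2^{j+1}$, we obtain \eqref{dini}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-general}]
The functions $m(r\,\cdot)$ are bounded in every $C^M(\Sp)$. For $p<2$, interpolation gives $\|m(r\,\cdot)\|_*\lesssim\omega_m(r)^{p/2}$, so the second assertion follows from Theorem \ref{thm-suff}.

Now let $m\in\M$. By \eqref{square} and the uniform boundedness principle, there is an $M$ such that the left side of \eqref{square} is at most $C\|\psi\|_{C^M}^2$ for all $\psi$ of mean zero supported in $\{1/2\leq|\xi|\leq4\}$. Take smooth $w$ and $\psi_0$ supported in this annulus, with $w=1$ for $1\leq|\xi|\leq2$ and $\int\psi_0=1$. Put
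$$ f_j=w\Big(m(2^j\cdot)-\int m(2^j\xi)\psi_0(\xi)\,d\xi\Big). $$
The choice $\psi(\xi)=w(\xi)e^{-ix\cdot\xi}-\widehat w(x)\psi_0(\xi)$ gives $\sum_j|\widehat f_j(x)|^2\lesssim(1+|x|)^{2M}$. Hence $\sum_j\|f_j\|_{H^{-M-n}}^2<\infty$. The $f_j$ are bounded in every $H^s$, so $\|f_j\|_\infty\lesssim\|f_j\|_{H^{-M-n}}^{2/p}$ for each $p>2$. As $\omega_m(r)\leq2\|f_j\|_\infty$ for $2^j\leq r\leq2^{j+1}$, the first assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-model}]
(a) The symbol $m_\gamma$ is a Mikhlin symbol of finite type, and \eqref{dini} holds exactly when $\gamma>1/2$. Let $\Omega^e$ and $\Omega^o$ be the even and odd parts of $\Omega$. Then
$$ m_\gamma(\lambda\theta)=\big(\Omega^e(\theta)+\Omega^o(\theta)\operatorname{sgn}\lambda\big)a(\lambda),\qquad a(\lambda)=\frac{1-\varphi(\lambda e_1)}{(\log(e+|\lambda|))^\gamma}. $$
With $\eta_j(\lambda)=\eta(2^{-j-1}\lambda)-\eta(2^{-j}\lambda)$, write
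$$ a=\sum_{j\geq0}(a-a(2^j))\eta_j+\sum_{j\geq0}a(2^j)\eta_j. $$
The terms of the first series have kernels of $L^1$ norm $O((1+j)^{-1-\gamma})$. The second series is the Fourier transform of a finite measure, as summation by parts shows. So $a$ is the Fourier transform of a finite measure. The same holds for $a\operatorname{sgn}$ when $\gamma>1$, because the kernel of $\eta_ja\operatorname{sgn}$ has $L^1$ norm $O((1+j)^{-\gamma})$. On the other hand, if $\Omega^o\neq0$ and (L) holds, then Lemma \ref{lem-compare} with an odd $h$ gives $\sum_{j\geq1}j^{-\gamma}<\infty$. The claim for $\dot W^{1,1}$ now follows from Theorem \ref{thm-main}.

Let $S=I-\varphi(2D)$. Since $(1-\varphi(2\xi))\xi/|\xi|^2$ has an integrable kernel, $\|Su\|_{W^{1,1}}\lesssim\|\nabla u\|_1$. Also $T_{m_\gamma}=ST_{m_\gamma}=T_{m_\gamma}S$. Hence boundedness on $W^{1,1}$ and on $\dot W^{1,1}$ are equivalent.

If $m_\gamma$ is the Fourier transform of a finite measure, then $\sum_j|\int m_\gamma(2^j\xi)\psi(\xi)\,d\xi|$ is finite for every $\psi$ as in Theorem \ref{thm-nec}, because $\sup_x\sum_j|\widehat\psi(2^jx)|<\infty$. This forces $\gamma>1$. For $\gamma>1$ the dyadic pieces of $m_\gamma$ have kernels with summable $L^1$ norms.

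(b) The upper bound $CJ$ follows by adding up dyadic pieces. The symbol differs from $\Omega(p_J-p_0)$ by two dilates of $\Omega(\varphi-p_0)$, which has an integrable kernel by Lemma \ref{lem-kernel}. For even $\Omega$, Proposition \ref{prop-homogeneous} with $\Omega_j=\Omega$ therefore gives the bound $C\sqrt J$.

For the lower bounds, note that the symbol equals $\Omega$ on $\{2^j\leq|\xi|\leq2^{j+1}\}$ for $1\leq j\leq J-1$. Apply \eqref{square} with $\psi$ supported in $\{1<|\xi|<2\}$, of mean zero, and with $\int\Omega\psi\neq0$. This gives the lower bound $c\sqrt J$. If $\Omega$ is not even, Lemmas \ref{lem-lines} and \ref{lem-compare}, with an odd $h$ supported in $\{1<|\lambda|<2\}$, give the lower bound $cJ$.
\end{proof}

\begin{remark}
Two questions are not settled here. For Mikhlin symbols which are not of finite type, we do not have an exact characterisation. Our necessary and sufficient conditions differ at the endpoint $p=2$ of Corollary \ref{cor-general}, and in the order of the sum and the supremum in \eqref{Lstar}. Secondly, since $T_m$ commutes with derivatives, Theorem \ref{thm-suff} gives multipliers on $\dot W^{k,1}(\R^n)$ for every $k\geq1$. The proof of Theorem \ref{thm-nec}, however, controls only the first derivatives of the test functions, and we make no claim about necessity when $k\geq2$.
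\end{remark}

\end{document}
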